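\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}[remark]{Definition}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\hnu}{\widehat\nu_n}
\newcommand{\hth}{\widehat\theta_n}
\newcommand{\ts}{\theta_\star}
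\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}

\title{Rates and Limit Laws for Minimum Wasserstein Estimators\\ in Every Dimension via Barycentric Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum Wasserstein estimator fits a parametric model on $\R^d$ by minimizing its $2$-Wasserstein distance to the empirical distribution of $n$ observations. Bernton, Jacob, Gerber and Robert (2019) asked for its rate of convergence when $d\ge2$. They conjectured that it lies within $n^{-1/2}$ of the minimizer of the expected criterion, and suggested a bias of order $n^{-1/d}$. We settle this question for smooth, compactly supported and possibly misspecified models. The conjecture on the fluctuations is true in every dimension, and the limit is Gaussian. The bias is smaller than suggested: for $d\ge 3$ it is $(b+o(1))n^{-2/d}$ for a vector $b$ that we compute. Hence the estimator is asymptotically normal and unbiased for $d\le3$ and has a shifted normal limit for $d=4$. For $d\ge5$ it converges at the exact rate $n^{-2/d}$ whenever $b\neq0$. The main tool is a stability estimate showing that the error of the barycentric projection, viewed as a function of the parameter, has a vanishing Lipschitz constant. As applications, we show that the estimator shrinks covariance matrices by a multiple of the identity, and that it is asymptotically sensitivity-efficient in every dimension.
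\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent observations from a probability measure $\nu$ on $\R^d$, and let $\{\mu_\theta:\theta\in\Theta\}$, $\Theta\subseteq\R^k$, be a model whose members have finite second moments. Fitting the model by optimal transport (OT) requires no likelihood, and the approach is used in generative modeling \cite{ACB,GPC}, in inference for simulation-based models \cite{BJGR}, and in the design of estimators that are insensitive to measurement error \cite{GJS}. Its basic form is the \emph{minimum Wasserstein estimator} \cite{BBR,BJGR},
\begin{equation}\label{eq:mwe}
\hth\in\argmin_{\theta\in\Theta}M_n(\theta),\qquad M_n(\theta):=\frac12W_2^2(\hnu,\mu_\theta),\qquad \hnu:=\frac1n\sum_{i=1}^n\delta_{X_i}.
\end{equation}
It estimates the minimizer $\ts$ of $M(\theta):=\frac12W_2^2(\nu,\mu_\theta)$.

Consistency of $\hth$ is known under weak conditions, and $\sqrt n$ limit laws are known for univariate data. For multivariate data the difficulty is that $W_2(\hnu,\nu)$ is typically of order $n^{-1/d}$ when $d\ge3$, and that $M_n$ is not a sample average. Bernton, Jacob, Gerber and Robert \cite[Section 2.1.3]{BJGR} left open whether the rate $\sqrt n$ survives. They considered it likely that $\hth$ approaches
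\begin{equation}\label{eq:thn}
\theta_n\in\argmin_{\theta\in\Theta}\E M_n(\theta)
\end{equation}
at the rate $\sqrt n$, and suggested that the bias $\theta_n-\ts$ is of order $n^{-1/d}$.

This paper answers these questions. Under the regularity conditions of Section~\ref{sec:setup} we prove, in every dimension $d\geq2$, that
\[
\sqrt n\,(\hth-\theta_n)\overset{d}{\longrightarrow}N(0,\Gamma)\qquad\text{and}\qquad \theta_n=\ts+r_nb+o(r_n),
\]
with explicit $\Gamma$ and $b$. Here and throughout,
\[
r_n:=n^{-1}\log(1+n)\quad\text{if }d=2,\qquad r_n:=n^{-2/d}\quad\text{if }d\ge3.
\]

Our starting point is an idea of Deb, Ghosal and Sen \cite{DGS}, developed there for estimating a single OT map. They evaluate the Fenchel--Young gap of the \emph{population} potential along the \emph{empirical} optimal plan, and use strong convexity to bound the error of the barycentric projection by this gap. In our problem the same gap is the nonlinear part of $M_n$, and the barycentric error is, up to a factor, its gradient with respect to the data. We study how both vary with $\theta$.

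\subsection{Background on optimal transport}\label{sec:background}

Write $\Pi(\alpha,\alpha')$ for the set of couplings of two probability measures, and $T\#\alpha$ for the image of $\alpha$ under a map $T$. For $p\in\{2,\infty\}$, $W_p(\alpha,\alpha')$ is the minimum over $\pi\in\Pi(\alpha,\alpha')$ of the $L^p(\pi)$ norm of $\|x-z\|$. The gradient of a convex function is an optimal map for $W_2$ from any measure to its image. Conversely, if $\alpha$ has a density, the optimal coupling is unique and is induced by such a gradient \cite{Villani}.

For a differentiable function $\varphi$ with $T=\nabla\varphi$, set
\begin{equation}\label{eq:breg}
B_\varphi(z,x):=\varphi(x)-\varphi(z)-T(z)^\top(x-z).
\end{equation}
For convex $\varphi$ this is the Fenchel--Young gap $\varphi(x)+\varphi^*(y)-x^\top y$ at $y=T(z)$. Expanding the squares gives
\begin{equation}\label{eq:identity}
\tfrac12\|T(z)-x\|^2=\tfrac12\|T(z)-z\|^2+\big(\tfrac12\|x\|^2-\varphi(x)\big)-\big(\tfrac12\|z\|^2-\varphi(z)\big)+B_\varphi(z,x).
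\end{equation}
The constant in our bias formula comes from the following result on random matching.

\begin{proposition}[Matching constant, see \cite{AGT} for $d=2$ and {\cite[Theorems 1.1 and 1.2]{HGT}} for $d\ge3$]\label{prop:match}
There is $\beta_d\in(0,\infty)$, with $\beta_2=1/(4\pi)$, such that the following holds. If $\alpha$ is a probability measure on a bounded convex domain $Q\subset\R^d$ whose density $p$ is H\"older continuous and bounded away from $0$ and $\infty$, and $\widehat\alpha_n$ is the empirical measure of an i.i.d.\ sample from $\alpha$, then
\[
r_n^{-1}\,\E W_2^2(\widehat\alpha_n,\alpha)\longrightarrow\beta_d\int_Qp^{1-2/d}.
\]
\end{proposition}

\subsection{Decomposing the criterion via barycentric projection}\label{sec:setup}

We take $d\ge2$. Dots denote derivatives in $\theta$.

\begin{assumption}[Regularity of the data]\label{as:data}
The support $\X$ of $\nu$ is a compact convex set with nonempty interior and $C^2$ boundary, on which $\nu$ has a positive Lipschitz density $f$.
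\end{assumption}

\begin{assumption}[Regularity of the model]\label{as:model}
There is a closed ball $U$ in the interior of $\Theta$, centered at $\ts$, such that:
\begin{enumerate}
\item For $\theta\in U$ we have $\mu_\theta=T_\theta\#\nu$ with $T_\theta=\nabla\varphi_\theta$, where $\theta\mapsto\varphi_\theta$ is a $C^2$ map from $U$ to $C^3(\X)$ and $L^{-1}I\preceq\nabla^2\varphi_\theta\preceq LI$ for some $L\ge1$.
\item $\inf\{M(\theta):\theta\in\Theta,\ \|\theta-\ts\|\ge s\}>M(\ts)$ for every $s>0$, and $H:=\nabla^2M(\ts)$ is positive definite.
\end{enumerate}
\end{assumption}

By part 1, $M(\theta)=\frac12\int\|T_\theta-\Id\|^2\,d\nu$ is $C^2$ on $U$. Shrinking $U$, we assume that $\nabla^2M\succeq H/2$ there. We call the model \emph{well specified} if $\mu_{\ts}=\nu$. In that case $H$ is the Wasserstein information matrix $J:=\int\dot T_{\ts}^\top\dot T_{\ts}\,d\nu$.

\begin{example}[Smooth densities on convex supports]\label{ex:smooth}
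Suppose that $f$ and $\partial\X$ are $C^\infty$ and that $\X$ is uniformly convex. Let $\mu_\theta$ have density $g_\theta\mathbf 1\{\rho_\theta\le0\}$, where $g_\theta(y)>0$ and $\rho_\theta(y)$ are $C^\infty$ in $(\theta,y)$ and $\nabla_y^2\rho_\theta\succeq I$. Then part 1 of Assumption~\ref{as:model} holds; see Lemma~\ref{lem:smooth}. The support may move with $\theta$, and $\nu$ need not belong to the model.
\end{example}

Write $B_\theta:=B_{\varphi_\theta}$. Since $T_\theta$ is bi-Lipschitz, the substitution $y=T_\theta(z)$ identifies $\Pi(\mu_\theta,\hnu)$ with $\Pi(\nu,\hnu)$. Integrating \eqref{eq:identity} and minimizing, we get for $\theta\in U$
\begin{equation}\label{eq:decomp}
M_n(\theta)=M(\theta)+\int\big(\tfrac12\|\cdot\|^2-\varphi_\theta\big)\,d(\hnu-\nu)+R_n(\theta),\qquad R_n(\theta):=\min_{\pi\in\Pi(\nu,\hnu)}\int B_\theta\,d\pi .
\end{equation}
The first two terms form a classical M-estimation criterion, so the work lies in understanding $R_n$.

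\begin{defn}[Barycentric error]
Let $\widehat T_\theta(x)$ be the conditional mean of $y$ given $x$ under the optimal coupling of $x\sim\hnu$ and $y\sim\mu_\theta$. This is the barycentric projection, and its error is $e_\theta:=\widehat T_\theta-T_\theta$.
\end{defn}

As a function of the data $(x_1,\dots,x_n)\in\X^n$, $R_n(\theta)$ is Lipschitz. We check in Appendix~\ref{app:main} that, almost everywhere,
\begin{equation}\label{eq:gradx}
\nabla_{x_i}R_n(\theta)=-\frac1n\,e_\theta(x_i).
\end{equation}

\subsection{Contributions}

\begin{enumerate}
\item We prove a deterministic stability estimate (Theorem~\ref{thm:stab}). It bounds the Lipschitz constants in $\theta$ of $\nabla R_n$ and of $e_\theta$ by quantities that tend to zero for i.i.d.\ data.
\item We use it to determine the asymptotics of $\hth$.
\begin{itemize}
\item In Section~\ref{sec:clt} we prove the conjecture of \cite{BJGR} on the fluctuations, together with asymptotic linearity and normality, in every dimension (Theorem~\ref{thm:clt}).
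\item In Section~\ref{sec:bias} we compute the bias (Theorem~\ref{thm:bias}). It follows that $\hth$ is $\sqrt n$-consistent for $d\le4$, and in general is not for $d\ge5$ (Corollary~\ref{cor:rates}).
\end{itemize}
\item In Section~\ref{sec:unbounded} we extend the upper bound on the rate to unbounded supports, including the Gaussian model, and to criteria based on simulated samples.
\item In Section~\ref{sec:app} we apply the results to covariance estimation and to the sensitivity of $\hth$ in the sense of \cite{GJS}.
\end{enumerate}

\subsection{Related work}

Existence and consistency of minimum Wasserstein estimators are proved in \cite{BBR,BJGR}, and limit laws for univariate data in \cite{BJGR,AM}. For multivariate data, $\sqrt n$ limit laws are available when the distance is replaced by its sliced \cite{NDSB} or Gaussian-smoothed \cite{GGK} version, which changes the estimator. We are not aware of an earlier determination of the rate or the limit law of \eqref{eq:mwe} for general continuous multivariate models.

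Much is known for a fixed pair of measures. The cost $M_n(\theta)$ satisfies a central limit theorem around its mean \cite{dBL}, which motivated the conjecture in \cite{BJGR}, and its error is $O(n^{-2/d})$ for $d\ge5$ \cite{Chizat}. An error of that size in the criterion, even if uniform, gives only $n^{-1/d}$ for the minimizer. The fluctuations of the matching cost on the torus are found in \cite{FM,Feng}, and the excess matching cost between distinct planar distributions is studied in \cite{Xu}. Gonz\'alez-Sanz, Mordant and Sheng \cite{GMS} obtain $L^1$ rates for empirical potentials that are sharp up to logarithms, and a functional central limit theorem for $d\le3$. Kono \cite{Kono} develops $\sqrt n$ inference for scalar functionals of empirical maps. The analysis of $\hth$ requires in addition control of the curvature of $M_n$ in $\theta$. It also requires separating the fluctuations of $\nabla M_n$ from a bias that dominates them when $d\ge5$.

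\section{Main results}\label{sec:main}

We begin with the deterministic estimate.

\begin{theorem}[Stability estimate]\label{thm:stab}
Let Assumptions~\ref{as:data} and~\ref{as:model} hold and fix $a\in(0,1)$. Let $\hnu$ be the uniform measure on any $n\ge2$ distinct points $x_1,\dots,x_n\in\X$, and set
\begin{equation}\label{eq:params}
w:=W_2^2(\hnu,\nu),\qquad \eps:=W_\infty(\hnu,\nu)^a,\qquad\delta:=\min_{i\ne j}\|x_i-x_j\|,\qquad\kappa:=\eps^2+\frac{n\eps^{d+3}}{\delta}.
\end{equation}
Then $R_n$ is differentiable on $U$. There is a constant $C$, independent of $n$ and of the points, such that for all $\theta,\theta'\in U$:
\begin{enumerate}
\item[(i)] $\|\nabla R_n(\theta)\|\le Cw$ and $R_n(\theta')\le R_n(\theta)+\nabla R_n(\theta)^\top(\theta'-\theta)+Cw\|\theta'-\theta\|^2$;
\item[(ii)] $\|\nabla R_n(\theta')-\nabla R_n(\theta)\|\le C\eps^2\|\theta'-\theta\|$;
\item[(iii)] $\int\|e_{\theta'}-e_\theta\|^2\,d\hnu\le C\kappa\|\theta'-\theta\|^2$.
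\end{enumerate}
\end{theorem}

The proof (see Appendix~\ref{app:main}) uses the optimal plan at $\theta'$ as a competitor at $\theta$. Its excess cost is small because both plans move mass over short distances only. Convexity of the empirical potential then forces the two plans to be close.

\begin{remark}[Relation to earlier stability estimates]
Strong convexity and Jensen's inequality give $\int\|e_\theta\|^2\,d\hnu\le2L^3R_n(\theta)$. This is the mechanism of \cite[Theorem 2.1]{DGS}, which builds on \cite{Gigli}. The comparison $R_n(\theta)\asymp w$ is due to \cite{MBNW}, and (i) is a simple extension of it. The new statements are (ii) and (iii). They remain informative when $\|\theta'-\theta\|$ is of order $n^{-1/2}$, far below the typical spacing of the data. One step of their proof bounds the $L^1$ distance between two maps by the square root of an excess cost. Inequalities of that type, for potentials with no smoothness, appear in \cite{Merigot,CPP,Ford}; we include a short proof of the version we need.
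\end{remark}

\begin{remark}[From Theorem~\ref{thm:stab} to limit laws]
For i.i.d.\ data and $a$ near $1$, $\eps$ is close to $n^{-1/d}$ and $\delta$ is of order $n^{-2/d}$, so $\kappa$ is close to $n^{-1/d}$. Part (ii) then makes $M_n$ strongly convex near $\ts$. Part (iii), with \eqref{eq:gradx} and the Poincar\'e inequality, shows that $\nabla R_n(\theta)$ has variance $o(1/n)$. Part (i) allows us to differentiate the asymptotics of $\E R_n(\theta)$.
\end{remark}

\subsection{Fluctuations: no curse of dimensionality}\label{sec:clt}

Define $\Gamma:=H^{-1}\Cov\big(\dot\varphi_{\ts}(X_1)\big)H^{-1}$.

\begin{theorem}\label{thm:clt}
Let Assumptions~\ref{as:data} and~\ref{as:model} hold. For all large $n$ the minimizer $\theta_n$ in \eqref{eq:thn} exists and is unique, and so does $\hth$ with probability tending to one. For every $d\ge2$,
\[
\sqrt n\,(\hth-\theta_n)=\frac1{\sqrt n}\sum_{i=1}^nH^{-1}\big(\dot\varphi_{\ts}(X_i)-\E\dot\varphi_{\ts}(X_1)\big)+o_p(1)\ \overset{d}{\longrightarrow}\ N(0,\Gamma).
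\]
\end{theorem}

\subsection{Bias: a transition in dimension four}\label{sec:bias}

For $\theta\in U$, define
\begin{equation}\label{eq:Lambda}
\Lambda(\theta):=\frac{\beta_d}2\int_\X(\det\nabla^2\varphi_\theta)^{1/d}f^{1-2/d},\qquad b:=-H^{-1}\nabla\Lambda(\ts).
\end{equation}

\begin{theorem}\label{thm:bias}
Let Assumptions~\ref{as:data} and~\ref{as:model} hold. Then $r_n^{-1}\E R_n\to\Lambda$ uniformly on $U$, and
\[
\theta_n=\ts+r_nb+o(r_n).
\]
If the model is well specified and $g_\theta$ denotes the density of $\mu_\theta$, then
\begin{equation}\label{eq:renyi}
b=-\frac{\beta_d}4\,J^{-1}\,\nabla_\theta\int_{\{g_\theta>0\}}g_\theta^{1-2/d}\ \bigg|_{\theta=\ts}.
\end{equation}
\end{theorem}

Adding the expansions in Theorems~\ref{thm:clt} and~\ref{thm:bias} gives the limit law around $\ts$.

\begin{corollary}\label{cor:rates}
Under Assumptions~\ref{as:data} and~\ref{as:model},
\[
\begin{cases}
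\sqrt n\,(\hth-\ts)\overset{d}{\longrightarrow}N(0,\Gamma)&\text{for }d=2,3,\\
\sqrt n\,(\hth-\ts)\overset{d}{\longrightarrow}N(b,\Gamma)&\text{for }d=4,\\
n^{2/d}\,(\hth-\ts)\overset{P}{\longrightarrow}b&\text{for }d\ge5.
\end{cases}
\]
\end{corollary}

\begin{remark}[Direction of the bias]
The integral in \eqref{eq:renyi} is an increasing function of the R\'enyi entropy of order $1-2/d$. Thus $b$ is the direction of steepest descent of this entropy in the Wasserstein geometry of the model: the estimator favors distributions that are too concentrated. If $d\ge5$ and $b\ne0$, any confidence ball of radius $O_p(n^{-1/2})$ around $\hth$ covers $\ts$ with probability tending to zero. Section~\ref{sec:cov} gives models with $b\neq0$ in every dimension.
\end{remark}

\begin{remark}[Proof technique]
Near the diagonal, $B_\theta$ is a quadratic cost whose matrix varies in space. An upper bound for $\E R_n(\theta)$ follows by applying Proposition~\ref{prop:match} on small blocks. For the lower bound we localize dual potentials with cutoff functions. The resulting error is negligible because the potentials are much smaller than their gradients, an observation that is also central in \cite{HGT}.
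\end{remark}

\subsection{Unbounded supports and simulated samples}\label{sec:unbounded}

In practice $\mu_\theta$ is often replaced by the empirical measure $\widehat\mu_{\theta,m}$ of $m$ simulated points, independent of the data \cite{BJGR,GPC}. Consider
\[
M_{n,m}(\theta):=\tfrac12\E\big[W_2^2(\hnu,\widehat\mu_{\theta,m})\mid X_1,\dots,X_n\big],\qquad M_{n,\infty}:=M_n.
\]
Let $\mathcal C$ be the space of functions in $C^2(\R^d)$ for which the norm $|\varphi(0)|+\|\nabla\varphi(0)\|+\sup\|\nabla^2\varphi\|$ is finite. Put $\bar w_n:=\E W_2^2(\hnu,\nu)$ and $\bar w_\infty:=0$.

\begin{proposition}\label{prop:unbounded}
Let $\nu$ be any probability measure with a finite fourth moment, and let Assumption~\ref{as:model} hold with $\mathcal C$ in place of $C^3(\X)$. Let $m=m_n\to\infty$, the value $\infty$ being allowed. With probability tending to one $M_{n,m}$ has a minimizer, and any measurable choice $\widehat\theta_{n,m}$ of it satisfies
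\[
\widehat\theta_{n,m}-\ts=H^{-1}\int\dot\varphi_{\ts}\,d(\hnu-\nu)+o_p(n^{-1/2})+O_p(\bar w_n+\bar w_m).
\]
\end{proposition}

This applies to the well-specified Gaussian model, whose potentials are quadratic and for which $\bar w_n\asymp n^{-2/d}$ when $d\ge3$ \cite{LZ}. We do not prove the finer Theorems~\ref{thm:clt} and~\ref{thm:bias} in this generality.

\section{Applications}\label{sec:app}

We first compute the bias in a standard model, and then turn to the sensitivity of $\hth$. Both proofs are in Appendix~\ref{app:app}.

\subsection{Covariance estimation in elliptical models}\label{sec:cov}

Let $Z$ have a rotation invariant law with identity covariance, supported on a closed ball on which it has a positive Lipschitz density. The model consists of the laws of $m+\Sigma^{1/2}Z$, with $m\in\R^d$ and $\Sigma\succ0$. Let $\nu$ correspond to $(m_\star,\Sigma_\star)$, and let $\widehat\Sigma_n$ and $\Sigma_n$ be the covariance matrices selected by \eqref{eq:mwe} and \eqref{eq:thn}.

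\begin{theorem}\label{thm:cov}
For every $d\ge2$ we have $\widehat\Sigma_n=\Sigma_n+O_p(n^{-1/2})$ and
\[
\Sigma_n=\Sigma_\star-r_n\Big(\frac{\beta_d}d\int_\X f^{1-2/d}\Big)I+o(r_n).
\]
\end{theorem}

Thus every eigenvalue is lowered by asymptotically the same amount, namely $\E W_2^2(\hnu,\nu)/d$. For $d\ge5$, $\widehat\Sigma_n$ converges more slowly than the sample covariance.

\subsection{Asymptotic sensitivity-efficiency}\label{sec:sens}

Garc\'ia Trillos, Jaffe and Sen \cite{GJS} measure the response of an estimator to small perturbations of all the observations by its Jacobians $D_{x_i}$ with respect to the data. They prove a Cram\'er--Rao inequality in which $J$ takes the place of the Fisher information. They call $\hth$ \emph{asymptotically sensitivity-efficient} if $n\sum_iD_{x_i}\hth(D_{x_i}\hth)^\top\to J^{-1}$ in probability. They establish this property directly for $d=1$, and for $d\ge2$ under technical assumptions which, as they point out, may be hard to verify. Theorem~\ref{thm:stab} gives it under conditions on the model alone.

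\begin{theorem}\label{thm:sens}
Let Assumptions~\ref{as:data} and~\ref{as:model} hold. With probability tending to one, $\hth$ is differentiable as a function of the data at $(X_1,\dots,X_n)$, and
\[
n\sum_{i=1}^nD_{x_i}\hth\,(D_{x_i}\hth)^\top\ \overset{P}{\longrightarrow}\ H^{-1}\Big(\int\dot T_{\ts}^\top\dot T_{\ts}\,d\nu\Big)H^{-1}.
\]
In a well-specified model the limit is $J^{-1}$, so $\hth$ is asymptotically sensitivity-efficient for every $d\ge2$.
\end{theorem}

\appendix
\section{Appendix}

Appendix~\ref{app:main} proves the results of Section~\ref{sec:main}, and Appendix~\ref{app:app} those of Section~\ref{sec:app}. Constants implicit in $\lesssim$ never depend on $n$, on the data, or on $\theta,\theta'\in U$.

\subsection{Proofs from Section~\ref{sec:main}}\label{app:main}

We first fix notation for a single potential. Let $\varphi\in C^3(\X)$ satisfy $L^{-1}I\preceq\nabla^2\varphi\preceq LI$, and put $T=\nabla\varphi$, $B=B_\varphi$ and $\mu=T\#\nu$. Constants will depend on $\varphi$ only through $L$ and a bound on $\|\varphi\|_{C^3}$, so they are uniform over $\{\varphi_\theta:\theta\in U\}$. The measure $\mu$ has bounded density and bounded support, and
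\begin{equation}\label{eq:Bquad}
\tfrac1{2L}\|x-z\|^2\le B(z,x)\le\tfrac L2\|x-z\|^2\qquad(z,x\in\X).
\end{equation}
Given distinct points $x_1,\dots,x_n\in\X$, the OT map from $\mu$ to $\hnu$ is the gradient of a function
\[
u(y)=\max_i\,(x_i^\top y-\alpha_i),\qquad y\in\R^d.
\]
Let $P_i$ be the convex polyhedron on which the $i$-th term attains the maximum, so that $\mu(P_i)=1/n$. Let $S(z):=x_i$ for the first $i$ with $T(z)\in P_i$, and let $V_i:=S^{-1}(x_i)$. By \eqref{eq:identity}, $(\Id,S)\#\nu$ is the unique minimizer of $\int B\,d\pi$ over $\Pi(\nu,\hnu)$. Hence, by \eqref{eq:Bquad},
\begin{equation}\label{eq:L2}
\int\|S-\Id\|^2\,d\nu\le L^2w.
\end{equation}
Define the dual potentials
\begin{equation}\label{eq:psi}
v(x_i):=\varphi(x_i)-\alpha_i,\qquad \psi(z):=\max_i\big(v(x_i)-B(z,x_i)\big).
\end{equation}
Since $v(x_i)-B(z,x_i)=x_i^\top T(z)-\alpha_i+\varphi(z)-z^\top T(z)$, the maximum is attained at $x_i=S(z)$. We shift the $\alpha_i$ so that $\int\psi\,d\nu=0$. The function $\psi$ is Lipschitz, with $\nabla\psi=\nabla^2\varphi\,(S-\Id)$ almost everywhere. With $\cE(\zeta,\xi):=\int\nabla\zeta^\top(\nabla^2\varphi)^{-1}\nabla\xi\,d\nu$, this reads
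\begin{equation}\label{eq:form}
\cE(\zeta,\psi)=\int\nabla\zeta^\top(S-\Id)\,d\nu.
\end{equation}

For $\varphi=\varphi_\theta$ we write $S_\theta$ for $S$. Then
\begin{equation}\label{eq:e}
R_n(\theta)=\sum_i\int_{V_i}B_\theta(z,x_i)\,d\nu(z),\qquad e_\theta(x_i)=n\int_{V_i}\big(T_\theta(z)-T_\theta(x_i)\big)\,d\nu(z).
\end{equation}
If we move the points and keep the cells $V_i$ fixed, the first sum is a $C^1$ upper bound for $R_n(\theta)$ that is exact at $(x_1,\dots,x_n)$. The two gradients therefore agree wherever the Lipschitz function $R_n(\theta)$ is differentiable in the interior of $\X^n$. This proves \eqref{eq:gradx}.

We need a uniform bound on the displacement. Step I of its proof combines a Taylor expansion with duality for a Neumann problem, as in \cite{GMS}.

\begin{lemma}\label{lem:unif}
For every $a\in(0,1)$, $\sup_{z\in\X}\|S(z)-z\|\lesssim W_\infty(\hnu,\nu)^a$.
\end{lemma}

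\begin{proof}
Put $h:=W_\infty(\hnu,\nu)$. Fix $p\ge2$ with $2p/(2p+d)\ge a$, and let $q=p/(p-1)$. By the gluing lemma there are random variables $Z,Z'$, both with law $\nu$, such that $X:=S(Z)$ satisfies $\|X-Z'\|\le h$. Expectations in this proof refer to $(Z,Z')$. Set
\[
N:=\big(\E\|Z'-Z\|^{2p}\big)^{1/p}<\infty.
\]

\textbf{Step I: splitting the potential.} The field $F(z):=\E[X-Z'\mid Z=z]$ is bounded by $h$. Apply Lemma~\ref{lem:neumann}(1) with coefficient matrix $f(\nabla^2\varphi)^{-1}$. It gives $\psi_1\in W^{1,2p}(\X)$ such that $\|\nabla\psi_1\|_{L^{2p}}\lesssim h$ and $\cE(\zeta,\psi_1)=\int\nabla\zeta^\top F\,d\nu$ for all $\zeta\in W^{1,q}(\X)$. Normalize $\int\psi_1\,d\nu=0$ and put $\psi_2:=\psi-\psi_1$.

Let $\zeta\in W^{2,q}(\X)$. By \eqref{eq:form}, and since $\E\zeta(Z')=\E\zeta(Z)$,
\[
\cE(\zeta,\psi_2)=\E\big[\nabla\zeta(Z)^\top(Z'-Z)\big]=-\E\big[\zeta(Z')-\zeta(Z)-\nabla\zeta(Z)^\top(Z'-Z)\big].
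\]
Both $Z$ and $Z'$ have bounded densities. Lemma~\ref{lem:pointwise} and H\"older's inequality therefore give $|\cE(\zeta,\psi_2)|\lesssim N\|\zeta\|_{W^{2,q}}$. For any $\omega\in L^q(\nu)$ with mean zero, Lemma~\ref{lem:neumann}(2) provides $\zeta$ with $\|\zeta\|_{W^{2,q}}\lesssim\|\omega\|_{L^q(\nu)}$ and $\cE(\zeta,\psi_2)=\int\omega\psi_2\,d\nu$. As $\psi_2$ has mean zero, duality yields
\begin{equation}\label{eq:psi2}
\|\psi_2\|_{L^p(\nu)}\lesssim N.
\end{equation}

\textbf{Step II: $N\lesssim h^2$.} By \eqref{eq:psi} and \eqref{eq:Bquad},
\[
\psi(Z')-\psi(Z)\ge B(Z,X)-B(Z',X)\ge\tfrac1{4L}\|Z'-Z\|^2-Lh^2.
\]
By Lemma~\ref{lem:pointwise}, $|\psi_1(Z')-\psi_1(Z)|\le\|Z'-Z\|(\sigma(Z)+\sigma(Z'))$ for a function $\sigma$ with $\|\sigma\|_{L^{2p}}\lesssim h$. Young's inequality now shows that
\begin{equation}\label{eq:Delta}
\Delta:=\psi_2(Z')-\psi_2(Z)\ge\tfrac1{8L}\|Z'-Z\|^2-\Xi,\qquad\text{where }\Xi\ge0\text{ and }(\E\Xi^p)^{1/p}\lesssim h^2.
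\end{equation}
In particular the negative part of $\Delta$ satisfies $\Delta_-\le\Xi$.

Let $\Phi(s):=|s|^{p-1}s$. For $s\le s'$,
\[
2^{1-p}(s'-s)^p\le\Phi(s')-\Phi(s)\le p\,(|s|^{p-1}+|s'|^{p-1})(s'-s).
\]
The variable $\Phi(\psi_2(Z'))-\Phi(\psi_2(Z))$ has mean zero and the sign of $\Delta$, so its positive and negative parts have equal means. With H\"older's inequality and \eqref{eq:psi2}, this gives
\[
\E\Delta_+^p\lesssim\E\big[(|\psi_2(Z)|^{p-1}+|\psi_2(Z')|^{p-1})\,\Xi\big]\lesssim N^{p-1}h^2.
\]
Inserting this in \eqref{eq:Delta}, we get $N\lesssim N^{1-1/p}h^{2/p}+h^2$, and hence $N\lesssim h^2$. Therefore
\begin{equation}\label{eq:Lp}
\int\|S-\Id\|^{2p}\,d\nu\lesssim h^{2p}.
\end{equation}

\textbf{Step III: the supremum.} Fix $z_0\in\X$ with $\ell:=\|S(z_0)-z_0\|>0$, and let $\bar z:=(z_0+S(z_0))/2\in\X$. Take $z\in\X$ with $\|z-\bar z\|\le\ell/(16L^2)$, so that $\|z-z_0\|\ge\ell/4$. Since $S(z)$ is a subgradient of $u$ at $T(z)$, we have $(S(z)-S(z_0))^\top(T(z)-T(z_0))\ge0$. Also $S(z_0)-z=(z-z_0)+2(\bar z-z)$. Consequently
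\[
L\|S(z)-z\|\,\|z-z_0\|\ge(S(z_0)-z)^\top(T(z)-T(z_0))\ge L^{-1}\|z-z_0\|^2-2L\|\bar z-z\|\,\|z-z_0\|,
\]
which gives $\|S(z)-z\|\ge\ell/(8L^2)$. By convexity of $\X$, these points $z$ form a set of $\nu$-measure $\gtrsim\ell^d$. So \eqref{eq:Lp} implies $\ell^{2p+d}\lesssim h^{2p}$. As $h\le\mathrm{diam}(\X)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Fix $\theta,\theta'\in U$ and put $t:=\|\theta'-\theta\|$. The symbols $u,P_i,S,V_i$ refer to $\theta$, and $S',V_i'$ to $\theta'$. By Lemma~\ref{lem:unif}, both $S$ and $S'$ move every point by $\lesssim\eps$.

The map $\zeta\mapsto B_\zeta$ is linear. For $\zeta\in C^2(\X)$ we have $|B_\zeta(z,x)|\lesssim\|\zeta\|_{C^2}\|x-z\|^2$ and $\nabla_xB_\zeta(z,x)=\nabla\zeta(x)-\nabla\zeta(z)$. Integrating the gradient along the segment from $S(z)$ to $S'(z)$, we get
\begin{equation}\label{eq:swap}
\int\big|B_\zeta(z,S'(z))-B_\zeta(z,S(z))\big|\,d\nu(z)\lesssim\|\zeta\|_{C^2}\,\eps\,\|S'-S\|_{L^1(\nu)}.
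\end{equation}

\textbf{Step I: the excess cost.} Define $G:=\int[B_\theta(z,S'(z))-B_\theta(z,S(z))]\,d\nu(z)$. The same integral with $B_{\theta'}$ in place of $B_\theta$ is nonpositive, by optimality of $S'$. Subtracting it and applying \eqref{eq:swap} to $\zeta=\varphi_\theta-\varphi_{\theta'}$ gives
\begin{equation}\label{eq:Gup}
G\lesssim t\,\eps\,\|S'-S\|_{L^1(\nu)}.
\end{equation}
For $z\in V_j'$ and $y=T_\theta(z)$, put $\gamma(z):=u(y)-(x_j^\top y-\alpha_j)\ge0$. Since $S$ and $S'$ both push $\nu$ to $\hnu$,
\[
G=\int T_\theta^\top(S-S')\,d\nu=\int\gamma\,d\nu.
\]

\textbf{Step II: $\|S'-S\|_{L^1(\nu)}^2\lesssim G$.} Let $\mathbf e$ be a coordinate vector and $s>0$. With $y=T_\theta(z)$, the definition of $u$ gives
\[
u(y\pm s\mathbf e)\ge u(y)-\gamma(z)\pm s\,\mathbf e^\top S'(z),\qquad u(y\mp s\mathbf e)\ge u(y)\mp s\,\mathbf e^\top S(z).
\]
Adding these for each choice of sign, we obtain
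\begin{equation}\label{eq:second}
s\,|\mathbf e^\top(S'(z)-S(z))|\le\big[u(y+s\mathbf e)-2u(y)+u(y-s\mathbf e)\big]+\gamma(z).
\end{equation}
The bracket is nonnegative for all $y\in\R^d$. For a Lipschitz function $\bar u$ on $\R$ and $\rho>0$,
\[
\int_{-\rho}^{\rho}[\bar u(r+s)-2\bar u(r)+\bar u(r-s)]\,dr=\Big(\int_\rho^{\rho+s}-\int_{-\rho}^{-\rho+s}\Big)[\bar u(r)-\bar u(r-s)]\,dr\le2s^2\,\mathrm{Lip}(\bar u).
\]
Here $\mathrm{Lip}(u)\le\max_{x\in\X}\|x\|$, and $\mu_\theta$ has a bounded density supported in a fixed cube $[-\rho,\rho]^d$. By Fubini's theorem, the bracket in \eqref{eq:second} has $\mu_\theta$-integral $\lesssim s^2$. Hence $\|S'-S\|_{L^1(\nu)}\lesssim s+G/s$ for all $s>0$, which proves the claim. Together with \eqref{eq:Gup} it yields
\begin{equation}\label{eq:key}
\|S'-S\|_{L^1(\nu)}\lesssim t\eps,\qquad G\lesssim t^2\eps^2.
\end{equation}

\textbf{Step III: parts (i) and (ii).} Put $D(\theta):=\int\dot B_\theta(z,S_\theta(z))\,d\nu(z)$. By \eqref{eq:L2}, $\|D(\theta)\|\lesssim w$. We have $\|\varphi_{\theta'}-\varphi_\theta-\dot\varphi_\theta^\top(\theta'-\theta)\|_{C^2}\lesssim t^2$, so using $S$ as a competitor at $\theta'$ gives
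\begin{equation}\label{eq:semiconc}
R_n(\theta')\le R_n(\theta)+D(\theta)^\top(\theta'-\theta)+Cwt^2.
\end{equation}
Next,
\[
D(\theta')-D(\theta)=\int(\dot B_{\theta'}-\dot B_\theta)(z,S'(z))\,d\nu+\int\big[\dot B_\theta(z,S'(z))-\dot B_\theta(z,S(z))\big]\,d\nu.
\]
The first term has norm $\lesssim t\eps^2$. So does the second, by \eqref{eq:swap} and \eqref{eq:key}. Thus $D$ is Lipschitz with constant $\lesssim\eps^2$. Exchanging $\theta$ and $\theta'$ in \eqref{eq:semiconc} now shows that $R_n(\theta')-R_n(\theta)-D(\theta)^\top(\theta'-\theta)=O(t^2)$. Hence $\nabla R_n=D$, and (i) and (ii) follow.

\textbf{Step IV: part (iii).} Let $m_i:=\nu(V_i\setminus V_i')=\nu(V_i'\setminus V_i)$. Let $K_i$ be the intersection of $P_i$ with the closed ball of radius $C\eps$ about $T_\theta(x_i)$, where $C$ is large enough that $T_\theta(V_i)\subseteq K_i$. If $z\in V_i\cap V_j'$ with $j\neq i$, then
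\[
\gamma(z)=(x_i-x_j)^\top T_\theta(z)-(\alpha_i-\alpha_j).
\]
This is $\|x_i-x_j\|$ times the distance from $T_\theta(z)$ to a hyperplane that misses the interior of $K_i$. Therefore
\[
\gamma(z)\ge\delta\,\mathrm{dist}(T_\theta(z),\partial K_i)\qquad\text{for }z\in V_i\setminus V_i'.
\]
Surface area is monotone under inclusion of convex bodies. By the coarea formula, the points of $K_i$ within distance $s$ of $\partial K_i$ thus have $\mu_\theta$-measure at most $C_1s\eps^{d-1}$. Choosing $s=m_i/(2C_1\eps^{d-1})$, we find that $\gamma\ge\delta s$ on a subset of $V_i$ of measure at least $m_i/2$. Summing over $i$ and using \eqref{eq:key},
\[
\sum_im_i^2\lesssim\frac{\eps^{d-1}G}{\delta}\lesssim\frac{t^2\eps^{d+1}}{\delta}.
\]
Finally, compare the formulas \eqref{eq:e} for $e_\theta(x_i)$ and $e_{\theta'}(x_i)$. On $V_i\cap V_i'$ the integrands differ by $\lesssim t\eps$. On the rest of its own cell, each integrand is $\lesssim\eps$. So $\|e_{\theta'}(x_i)-e_\theta(x_i)\|\lesssim t\eps+n\eps m_i$, and
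\[
\frac1n\sum_i\|e_{\theta'}(x_i)-e_\theta(x_i)\|^2\lesssim t^2\eps^2+n\eps^2\sum_im_i^2\lesssim t^2\kappa.\qedhere
\]
\end{proof}

From now on the points are the i.i.d.\ observations, which are almost surely distinct. We put $a':=(2d+5)/(2d+6)$ and fix $a\in(a',1)$ in \eqref{eq:params}.

\begin{lemma}\label{lem:moments}
We have $\E w\lesssim r_n$, $\ \E\eps^3+\E\eps^4=o(r_n)$, and $\E\kappa\lesssim n^{-1/(2d)}$.
\end{lemma}

\begin{proof}
The first bound follows from Proposition~\ref{prop:match}. By Lemma~\ref{lem:winf}, $\E\eps^q\lesssim n^{-qa'/d}$ for each fixed $q>0$. Since $3a'>2$, the second bound follows.

A union bound gives $\P(\delta\le s)\lesssim\min(1,n^2s^d)$. As $d>3/2$, this implies $\E\delta^{-3/2}\lesssim n^{3/d}$. By H\"older's inequality with exponents $3$ and $3/2$,
\[
\E[n\eps^{d+3}/\delta]\lesssim n^{1-(d+3)a'/d+2/d}=n^{-1/(2d)}.
\]
The term $\E\eps^2$ is of smaller order.
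\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
\textbf{Step I: localization and strong convexity.} The functions $\ddot\varphi_\theta$ are uniformly Lipschitz on $\X$. By \eqref{eq:decomp} and Theorem~\ref{thm:stab}(ii),
\begin{equation}\label{eq:ell}
\nabla(M_n-M)\text{ is Lipschitz on }U\text{ with constant }\ell_n:=C\big(W_\infty(\hnu,\nu)+\eps^2\big)=o_p(1).
\end{equation}
By dominated convergence $\nabla(\E M_n-M)=\E\nabla R_n$, and this has Lipschitz constant $\lesssim\E\eps^2=o(1)$. On all of $\Theta$, the triangle and Minkowski inequalities give
\[
\big|\sqrt{2M_n}-\sqrt{2M}\big|\le\sqrt w,\qquad\big|\sqrt{2\E M_n}-\sqrt{2M}\big|\le\sqrt{\E w}.
\]
Use part 2 of Assumption~\ref{as:model} and $\nabla^2M\succeq H/2$. There are then $h_0,\lambda>0$ such that, whenever $W_\infty(\hnu,\nu)<h_0$, the function $M_n$ is $\lambda$-strongly convex on $U$ and $\inf_{\Theta\setminus U^\circ}M_n>M_n(\ts)$. On this event $M_n$ has a unique minimizer $\hth$, which lies in the interior $U^\circ$. The same holds for $\E M_n$ and $\theta_n$ when $n$ is large. The last display also shows that $\hth\to\ts$ in probability and that $\theta_n\to\ts$.

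\textbf{Step II: variance of the remainder.} By Lemma~\ref{lem:poincare}, \eqref{eq:gradx} and Theorem~\ref{thm:stab}(iii),
\[
\Var\big(R_n(\theta')-R_n(\theta)\big)\le\frac{C_P}{n}\,\E\int\|e_{\theta'}-e_\theta\|^2\,d\hnu\lesssim\frac{\E\kappa}n\,\|\theta'-\theta\|^2.
\]
Let $\theta'\to\theta\in U^\circ$ along each coordinate direction. The difference quotients are uniformly bounded by Theorem~\ref{thm:stab}(i). Dominated convergence and Lemma~\ref{lem:moments} give
\begin{equation}\label{eq:var}
\sup_{\theta\in U^\circ}\E\big\|\nabla R_n(\theta)-\E\nabla R_n(\theta)\big\|^2\lesssim n^{-1-1/(2d)}.
\end{equation}

\textbf{Step III: expansion.} Since $\nabla\E M_n(\theta_n)=0$, \eqref{eq:decomp} and \eqref{eq:var} give
\begin{align*}
\nabla M_n(\theta_n)&=-\int\dot\varphi_{\theta_n}\,d(\hnu-\nu)+\nabla R_n(\theta_n)-\E\nabla R_n(\theta_n)\\
&=-\int\dot\varphi_{\ts}\,d(\hnu-\nu)+o_p(n^{-1/2}).
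\end{align*}
Here we used that $\theta_n$ is deterministic and that $\dot\varphi_{\theta_n}\to\dot\varphi_{\ts}$ uniformly. By \eqref{eq:ell} and the continuity of $\nabla^2M$,
\[
0=\nabla M_n(\hth)=\nabla M_n(\theta_n)+H(\hth-\theta_n)+o_p(1)\|\hth-\theta_n\|.
\]
It follows first that $\hth-\theta_n=O_p(n^{-1/2})$, and then that the stated expansion holds. The classical central limit theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
Write $\|x\|_K^2:=x^\top Kx$. For a continuous map $K$ from $\X\times\X$ to the symmetric positive definite matrices, define
\[
Q_n(K):=\min_{\pi\in\Pi(\nu,\hnu)}\int\|x-z\|^2_{K(z,x)}\,d\pi,\qquad Q(K):=\beta_d\int_\X\big(\det K(z,z)\big)^{1/d}f(z)^{1-2/d}\,dz.
\]
By Taylor's formula, $2R_n(\theta)=Q_n(K_\theta)$ and $2\Lambda(\theta)=Q(K_\theta)$, where
\[
K_\theta(z,x):=2\int_0^1(1-s)\nabla^2\varphi_\theta\big(z+s(x-z)\big)\,ds.
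\]
For a constant matrix $K$, the substitution $x\mapsto K^{1/2}x$ shows that Proposition~\ref{prop:match} holds for the cost $\|x-z\|_K^2$, with the limit multiplied by $(\det K)^{1/d}$. We use repeatedly that $1/n=o(r_n)$.

\textbf{Step I: $\limsup r_n^{-1}\E Q_n(K)\le Q(K)$ for every $K$.} Fix $\eta>0$. Intersecting with a grid, split $\X$ up to a null set into finitely many convex bodies $\X_l$ of diameter at most $\rho\le\eta$. Pick $z_l\in\X_l$ and put $K_l:=K(z_l,z_l)$. We take $\rho$ so small that $K(z,x)\preceq(1+\eta)K_l$ whenever $z$ and $x$ are within distance $\rho$ of $\X_l$.

Let $p_l:=\nu(\X_l)$, $N_l:=n\hnu(\X_l)$ and $\widetilde\nu:=\sum_l(N_l/n)\,\nu(\cdot\mid\X_l)$. By Lemma~\ref{lem:poincare},
\[
\E W_2^2(\nu,\widetilde\nu)\le4C_P\sum_lp_l^{-1}\,\E(N_l/n-p_l)^2\le C_\eta/n.
\]
Given the data, construct a triple $(Z,\widetilde Z,X)$ with marginals $\nu,\widetilde\nu,\hnu$ as follows. The pair $(Z,\widetilde Z)$ is optimal for $W_2$. The points $\widetilde Z$ and $X$ lie in the same $\X_l$ and are coupled there optimally for the cost $\|\cdot\|_{K_l}^2$. Treating the cases $\|Z-\widetilde Z\|\le\rho$ and $\|Z-\widetilde Z\|>\rho$ separately, we find
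\[
\|X-Z\|^2_{K(Z,X)}\le(1+\eta)^2\|X-\widetilde Z\|^2_{K_l}+C_\eta\|Z-\widetilde Z\|^2\qquad\text{when }X\in\X_l.
\]
Let $c_l(m)$ be the expected optimal $\|\cdot\|_{K_l}^2$-cost between $\nu(\cdot\mid\X_l)$ and the empirical measure of $m$ independent draws from it, with $c_l(0):=0$. Conditioning on the counts $N_l$ gives
\[
\E Q_n(K)\le(1+\eta)^2\sum_l\E\Big[\frac{N_l}n\,c_l(N_l)\Big]+\frac{C_\eta}n.
\]
By Proposition~\ref{prop:match}, $c_l(m)/r_m\to\beta_d(\det K_l)^{1/d}\int_{\X_l}(f/p_l)^{1-2/d}$. The ratio $N_lr_{N_l}/(nr_n)$ is at most $1$ and tends to $p_l^{1-2/d}$ in probability. By bounded convergence,
\[
\limsup r_n^{-1}\E Q_n(K)\le(1+\eta)^2\beta_d\sum_l(\det K_l)^{1/d}\int_{\X_l}f^{1-2/d}.
\]
Letting $\eta\to0$ proves the claim.

In Steps II and III, $K$ is a constant matrix, and $B,S,\psi,v,\cE$ are the objects associated with $\varphi(x)=\frac12\|x\|_K^2$. Thus $B(z,x)=\frac12\|x-z\|_K^2$.

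\textbf{Step II: $\E\int v^2\,d\hnu=o(r_n)$.} Since $v(S(z))=\psi(z)+B(z,S(z))$, Lemma~\ref{lem:unif} gives
\[
\int v^2\,d\hnu\le2\int\psi^2\,d\nu+C\eps^4.
\]
The functions in $W^{1,2}(\X)$ with $\nu$-mean zero form a Hilbert space under $\cE$. This space has an orthonormal basis of polynomials $\zeta_1,\zeta_2,\dots$, and it embeds compactly in $L^2(\nu)$. So for each $\eta>0$ there is a deterministic $j_0$ such that
\[
\int\psi^2\,d\nu\le\eta\,\cE(\psi,\psi)+C\sum_{j\le j_0}\cE(\zeta_j,\psi)^2.
\]
By \eqref{eq:L2}, $\cE(\psi,\psi)\lesssim w$. By \eqref{eq:form} and Taylor's formula, $\cE(\zeta_j,\psi)=\int\zeta_j\,d(\hnu-\nu)+O(\eps^2)$ for each fixed $j$. Hence
\[
\E\int v^2\,d\hnu\le C\eta\, r_n+C_\eta\big(n^{-1}+\E\eps^4\big).
\]
The claim follows from Lemma~\ref{lem:moments}, since $\eta$ is arbitrary.

\textbf{Step III: localization.} Let $\chi\ge0$ be Lipschitz on $\X$, and let $\pi\in\Pi(\nu,\hnu)$. Multiplying $B(z,x)\ge v(x)-\psi(z)$ by $\chi(z)$ and integrating gives
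\[
\int\chi(z)B(z,x)\,d\pi\ge\int\chi v\,d\hnu-\int\chi\psi\,d\nu+\int(\chi(z)-\chi(x))\,v(x)\,d\pi,
\]
with equality for $\pi=(\Id,S)\#\nu$. Only the last term on the right depends on $\pi$. Suppose that $\int\|x-z\|^2\,d\pi\le C_0w$ for a fixed constant $C_0$. Then, by Cauchy--Schwarz and \eqref{eq:L2},
\begin{equation}\label{eq:cutoff}
\int\chi(z)\|x-z\|_K^2\,d\pi\ge\int\chi\,\|S-\Id\|_K^2\,d\nu-C\Big(w\int v^2\,d\hnu\Big)^{1/2},
\end{equation}
where $C$ depends on $\chi$, $K$ and $C_0$. By Step II, the last term has expectation $o(r_n)$.

Consider the linear functionals
\[
A_n(\chi):=r_n^{-1}\,\E\int\chi\,\|S-\Id\|^2_K\,d\nu,\qquad A(\chi):=\beta_d(\det K)^{1/d}\int_\X\chi f^{1-2/d}.
\]
If $\chi>0$, a minimizer $\pi$ for $Q_n(\chi K)$ satisfies $\int\|x-z\|^2\,d\pi\le C_0w$, because its cost is comparable to $\|x-z\|^2$. Then \eqref{eq:cutoff} and Step I give $\limsup A_n(\chi)\le Q(\chi K)=A(\chi)$. By Proposition~\ref{prop:match}, $A_n(1)\to A(1)$. Applying the upper bound to $1+\max\chi-\chi$, we conclude that
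\begin{equation}\label{eq:local}
\liminf A_n(\chi)\ge A(\chi)\qquad\text{for every Lipschitz }\chi\ge0.
\end{equation}

\textbf{Step IV: the limit of $\E R_n$.} Fix $\theta\in U$ and $\eta\in(0,1)$. Take a finite Lipschitz partition of unity $(\chi_l)$ on $\X$, points $z_l\in\mathrm{supp}\,\chi_l$, and $K_l:=\nabla^2\varphi_\theta(z_l)$. We choose supports of diameter at most $\eta$, small enough that $\nabla^2\varphi_\theta\succeq(1-\eta)K_l$ on $\mathrm{supp}\,\chi_l$. With $\pi=(\Id,S_\theta)\#\nu$, Taylor's formula and Lemma~\ref{lem:unif} give
\[
2R_n(\theta)\ge(1-\eta)\sum_l\int\chi_l(z)\|x-z\|_{K_l}^2\,d\pi-C\eps^3.
\]
By \eqref{eq:L2} we may apply \eqref{eq:cutoff} to each term. With \eqref{eq:local} and Lemma~\ref{lem:moments},
\[
\liminf r_n^{-1}\,\E[2R_n(\theta)]\ge(1-\eta)\beta_d\sum_l(\det K_l)^{1/d}\int_\X\chi_lf^{1-2/d}.
\]
The right side tends to $2\Lambda(\theta)$ as $\eta\to0$. Together with Step I, this proves that $\Lambda_n:=r_n^{-1}\E R_n$ converges to $\Lambda$ pointwise. By Theorem~\ref{thm:stab}(i) the gradients $\nabla\Lambda_n$ are uniformly bounded, so the convergence is uniform on $U$.

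\textbf{Step V: the bias.} Taking expectations in Theorem~\ref{thm:stab}(i) gives, for $\theta\in U$,
\[
\Lambda_n(\theta)\le\Lambda_n(\theta_n)+\nabla\Lambda_n(\theta_n)^\top(\theta-\theta_n)+C\|\theta-\theta_n\|^2.
\]
So any limit point $\xi$ of the bounded sequence $\nabla\Lambda_n(\theta_n)$ satisfies
\[
\Lambda(\theta)\le\Lambda(\ts)+\xi^\top(\theta-\ts)+C\|\theta-\ts\|^2\qquad(\theta\in U).
\]
Since $\Lambda$ is differentiable, $\xi=\nabla\Lambda(\ts)$. The equation $\nabla M(\theta_n)+r_n\nabla\Lambda_n(\theta_n)=0$ now reads
\[
(H+o(1))(\theta_n-\ts)=-r_n\big(\nabla\Lambda(\ts)+o(1)\big),
\]
which is the asserted expansion.

It remains to prove \eqref{eq:renyi}. The identity $g_\theta(T_\theta)\det\nabla^2\varphi_\theta=f$ and a change of variables give
\[
\int_{\{g_\theta>0\}}g_\theta^{1-2/d}=\int_\X(\det\nabla^2\varphi_\theta)^{2/d}f^{1-2/d}.
\]
In a well-specified model $\nabla^2\varphi_{\ts}=I$, so the gradient of this expression at $\ts$ is $(4/\beta_d)\nabla\Lambda(\ts)$. As $H=J$, \eqref{eq:renyi} follows.
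\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unbounded}]
Let $\nu_m'$ be the empirical measure of $m$ further independent draws from $\nu$, with $\nu'_\infty:=\nu$. For $\theta\in U$ we may take $\widehat\mu_{\theta,m}=T_\theta\#\nu_m'$. Integrate \eqref{eq:identity} over couplings of $\nu_m'$ and $\hnu$, minimize, and average over $\nu_m'$. This gives $M_{n,m}=F_n+R_{n,m}$ on $U$, where
\[
F_n(\theta):=M(\theta)+\int\big(\tfrac12\|\cdot\|^2-\varphi_\theta\big)\,d(\hnu-\nu),\qquad R_{n,m}(\theta):=\E\Big[\min_{\pi\in\Pi(\nu_m',\hnu)}\int B_\theta\,d\pi\ \Big|\ \hnu\Big].
\]
By \eqref{eq:Bquad}, now valid on $\R^d$, every minimizing $\pi$ has $\int\|x-z\|^2\,d\pi\le L^2W_2^2(\nu_m',\hnu)$. Moreover $|B_\theta-B_{\theta'}|\lesssim\|\theta-\theta'\|\,\|x-z\|^2$. So both the supremum and the Lipschitz constant of $R_{n,m}$ on $U$ are $\lesssim W_2^2(\hnu,\nu)+\bar w_m$. This quantity is $O_p(\bar w_n+\bar w_m)$, and it tends to zero in probability.

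In particular $M_{n,m}$ is continuous on $U$, and $M_{n,m}(\ts)\to M(\ts)$ in probability. Convexity of $W_2^2$ in one argument gives $M_{n,m}\ge M_n$ on $\Theta$, and $\sqrt{2M_n}\ge\sqrt{2M}-W_2(\hnu,\nu)$. Hence, with probability tending to one, minimizers exist and lie in $U^\circ$, and they converge to $\ts$ in probability.

At an interior minimizer, $\|\nabla F_n\|$ is at most the Lipschitz constant of $R_{n,m}$. The gradients of $\ddot\varphi_\theta$ grow at most linearly, uniformly in $\theta$, and $W_2(\hnu,\nu)\to0$ in probability. Therefore $\sup_U\|\nabla^2F_n-\nabla^2M\|=o_p(1)$, and
\[
O_p(\bar w_n+\bar w_m)=\nabla F_n(\widehat\theta_{n,m})=-\int\dot\varphi_{\ts}\,d(\hnu-\nu)+(H+o_p(1))(\widehat\theta_{n,m}-\ts).
\]
The integral is $O_p(n^{-1/2})$, since $\dot\varphi_{\ts}$ grows at most quadratically and $\nu$ has a fourth moment. The result follows.
\end{proof}

\subsection{Proofs from Section~\ref{sec:app}}\label{app:app}

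\begin{proof}[Proof of Theorem~\ref{thm:cov}]
Each $\Sigma\succ0$ equals $A\Sigma_\star A$ for a unique symmetric $A\succ0$. Use $\theta=(m,A)$ as the parameter, so that $\ts=(m_\star,I)$. By rotation invariance, the gradient of $\varphi_\theta(x)=m^\top x+\frac12(x-m_\star)^\top A(x-m_\star)$ pushes $\nu$ to $\mu_\theta$. With $c:=\beta_d\int_\X f^{1-2/d}$, we obtain
\[
M(\theta)=\tfrac12\|m-m_\star\|^2+\tfrac12\tr\big((A-I)\Sigma_\star(A-I)\big),\qquad\Lambda(\theta)=\tfrac c2(\det A)^{1/d}.
\]
Assumptions~\ref{as:data} and~\ref{as:model} hold, because $M$ is a positive definite quadratic form in $\theta-\ts$. The equation $Hb=-\nabla\Lambda(\ts)$ says that $b=(0,E)$, where the symmetric matrix $E$ solves
\[
\tfrac12(E\Sigma_\star+\Sigma_\star E)=-\frac c{2d}I.
\]
By Theorem~\ref{thm:bias}, $\Sigma_n=\Sigma_\star+r_n(E\Sigma_\star+\Sigma_\star E)+o(r_n)$, which is the stated expansion. The bound on $\widehat\Sigma_n-\Sigma_n$ follows from Theorem~\ref{thm:clt}.
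\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sens}]
Equip $(\R^d)^n$ with the Hilbert norm $\|\xi\|_n^2:=n^{-1}\sum_i\|\xi_i\|^2$. Let $\mathcal O_n$ be the open set of configurations $x$ of distinct interior points of $\X$ with $W_\infty(\hnu,\nu)<h_0$, where $h_0$ is from the proof of Theorem~\ref{thm:clt}. The sample lies in $\mathcal O_n$ with probability tending to one.

Fix $x\in\mathcal O_n$. Since $\kappa$ is continuous, $\kappa\le2\kappa(x)$ on a small ball about $x$. By \eqref{eq:gradx} and Theorem~\ref{thm:stab}(iii), $R_n(\theta')-R_n(\theta)$ is Lipschitz for $\|\cdot\|_n$ on this ball, with constant $\lesssim\sqrt{\kappa(x)}\,\|\theta'-\theta\|$. Letting $\theta'\to\theta$ and using \eqref{eq:decomp}, we get for $x',x''$ in the ball and $\theta\in U^\circ$
\begin{equation}\label{eq:mixed}
\Big\|\nabla M_n(\theta;x'')-\nabla M_n(\theta;x')+\frac1n\sum_i\big(\dot\varphi_\theta(x_i'')-\dot\varphi_\theta(x_i')\big)\Big\|\lesssim\sqrt{\kappa(x)}\,\|x''-x'\|_n.
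\end{equation}
As $M_n$ is $\lambda$-strongly convex on $U$, it follows that $\hth$ is locally Lipschitz on $\mathcal O_n$. By Rademacher's theorem it is differentiable almost everywhere there.

At a point $x$ of differentiability, let $\tau:=\sum_iD_{x_i}\hth\,\xi_i$ be the derivative in a direction $\xi$. Subtract the equations $\nabla M_n(\hth)=0$ at $x+s\xi$ and at $x$, apply \eqref{eq:ell} and \eqref{eq:mixed}, divide by $s$, and let $s\to0$. This gives
\[
\Big\|\nabla^2M(\hth)\,\tau-\frac1n\sum_i\dot T_{\hth}(x_i)^\top\xi_i\Big\|\le\ell_n\|\tau\|+C\sqrt{\kappa}\,\|\xi\|_n.
\]
At the sample, $\ell_n$, $\kappa$ and $\hth-\ts$ all tend to zero in probability. Hence the derivative of $\hth$ differs by $o_p(1)$ in operator norm from the uniformly bounded map
\[
\xi\mapsto\frac1n\sum_iH^{-1}\dot T_{\ts}(X_i)^\top\xi_i.
\]
A linear map $\mathcal L\xi=\sum_iL_i\xi_i$ on this Hilbert space satisfies $\mathcal L\mathcal L^*=n\sum_iL_iL_i^\top$. Therefore
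\[
n\sum_iD_{x_i}\hth(D_{x_i}\hth)^\top=H^{-1}\Big(\int\dot T_{\ts}^\top\dot T_{\ts}\,d\hnu\Big)H^{-1}+o_p(1),
\]
and the law of large numbers concludes the proof.
\end{proof}

\section{Auxiliary results}

Throughout this section $\X$ and $\nu$ satisfy Assumption~\ref{as:data}, $1<q<\infty$, and $q'=q/(q-1)$. Sobolev spaces are taken over the interior of $\X$. The first four lemmas are known results, and the last one verifies Example~\ref{ex:smooth}.

\begin{lemma}[Neumann problem, see \cite{AQ,BW} and {\cite[Section 2.4]{Grisvard}}]\label{lem:neumann}
Let $A$ be a symmetric, uniformly elliptic, Lipschitz matrix field on $\X$. The following hold with a constant $C$ depending only on $\X$, $q$, and the ellipticity and Lipschitz bounds of $A$.
\begin{enumerate}
\item For every $F\in L^q(\X;\R^d)$ there is $\xi\in W^{1,q}(\X)$ with $\|\nabla\xi\|_{L^q}\le C\|F\|_{L^q}$ and $\int\nabla\zeta^\top A\nabla\xi=\int\nabla\zeta^\top F$ for all $\zeta\in W^{1,q'}(\X)$.
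\item For every $\omega\in L^q(\X)$ with $\int\omega=0$ there is $\zeta\in W^{2,q}(\X)$ with $\|\zeta\|_{W^{2,q}}\le C\|\omega\|_{L^q}$ and $\int\nabla\zeta^\top A\nabla\xi=\int\omega\xi$ for all $\xi\in W^{1,q'}(\X)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Pointwise Sobolev inequalities, see \cite{BH}]\label{lem:pointwise}
If $\zeta\in W^{1,q}(\X)$, there is $\sigma\geq 0$ with $\|\sigma\|_{L^q}\le C\|\nabla\zeta\|_{L^q}$ such that, for all $z$ and $z'$ outside a Lebesgue null subset of $\X$,
\[
|\zeta(z')-\zeta(z)|\le\|z'-z\|\,\big(\sigma(z)+\sigma(z')\big).
\]
If $\zeta\in W^{2,q}(\X)$, there is $\sigma\geq0$ with $\|\sigma\|_{L^q}\le C\|\zeta\|_{W^{2,q}}$ such that, in the same sense,
\[
|\zeta(z')-\zeta(z)-\nabla\zeta(z)^\top(z'-z)|\le\|z'-z\|^2\,\big(\sigma(z)+\sigma(z')\big).
\]
\end{lemma}

Here $\sigma$ is a multiple of the Hardy--Littlewood maximal function of the first or second derivatives of a Sobolev extension of $\zeta$ minus its mean.

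\begin{lemma}[Empirical $W_\infty$ distance, see {\cite[Theorem 1.1]{GTS}}]\label{lem:winf}
For every $s>1$ there is $C$ such that $\P\big(W_\infty(\hnu,\nu)>Cn^{-1/d}\log n\big)\le Cn^{-s}$ for all $n\ge2$.
\end{lemma}

\begin{lemma}[Poincar\'e inequality, see {\cite[Chapter 4]{BGL}} and \cite{Peyre}]\label{lem:poincare}
There is $C_P<\infty$ such that, for every $n$ and every Lipschitz function $F$ on $\X^n$,
\[
\Var F(X_1,\dots,X_n)\le C_P\sum_{i=1}^n\E\|\nabla_{x_i}F(X_1,\dots,X_n)\|^2.
\]
Moreover, $W_2^2(\nu,\widetilde\nu)\le4C_P\int(d\widetilde\nu/d\nu-1)^2\,d\nu$ for every probability measure $\widetilde\nu\ll\nu$.
\end{lemma}

\begin{lemma}[Smooth dependence on the parameter]\label{lem:smooth}
In Example~\ref{ex:smooth}, part 1 of Assumption~\ref{as:model} holds on a small ball about any interior point $\ts$ of $\Theta$.
\end{lemma}

\begin{proof}
We use the standard linearization of the Monge--Amp\`ere equation; compare \cite{GS}. By \cite{Caf,Urbas}, $\varphi_{\ts}$ is smooth and uniformly convex on $\X$. For $\varphi\in C^{3,1/2}(\X)$ with mean zero and $c\in\R$, define
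\[
\mathcal F(\theta,\varphi,c):=\Big(\log\det\nabla^2\varphi+\log g_\theta(\nabla\varphi)-\log f-c,\ \ \rho_\theta(\nabla\varphi)\big|_{\partial\X}\Big)\in C^{1,1/2}(\X)\times C^{2,1/2}(\partial\X).
\]
This map is smooth near $(\ts,\varphi_{\ts},0)$ and vanishes there. Put $A:=(\nabla^2\varphi_{\ts})^{-1}$, and let $\mathbf n$ be the outer normal of $\X$. The cofactor matrix of a Hessian is divergence free, and $\rho_{\ts}\circ T_{\ts}$ is a defining function of $\X$. So the derivative of $\mathcal F$ in $(\varphi,c)$ at this point is
\[
(\zeta,c)\mapsto\big(f^{-1}\mathrm{div}(fA\nabla\zeta)-c,\ \ \sigma\,\mathbf n^\top A\nabla\zeta\big)
\]
for a smooth function $\sigma>0$ on $\partial\X$. By Schauder theory for the Neumann problem this is an isomorphism, with $c$ absorbing the compatibility condition. The implicit function theorem gives a smooth family $(\varphi_\theta,c_\theta)$ of zeros of $\mathcal F$, and $\varphi_\theta$ is uniformly convex for $\theta$ near $\ts$.

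The injective map $\nabla\varphi_\theta$ sends $\partial\X$ into the topological sphere $\{\rho_\theta=0\}$. By invariance of domain it maps $\partial\X$ onto that sphere, and $\X$ onto $\{\rho_\theta\le0\}$. Comparing total masses gives $c_\theta=0$. Hence $\nabla\varphi_\theta\#\nu=\mu_\theta$.
\end{proof}

\end{document}
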